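\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Gaussian approximation\\
for minimum distance threshold selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Power laws are often fitted above the threshold that minimizes a
Kolmogorov--Smirnov distance. For iid Pareto data, Drees, Jan\ss en, Resnick
and Wang approximated this distance by the supremum of a Gaussian process,
simultaneously for all thresholds and with an explicit remainder. We give a
short proof of their theorem. Brownian motion is coupled to the partial sums of
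the normalized log-spacings, in which the reciprocal Hill estimator and all
log-exceedances are linear. One integration by parts and one expansion of the
exponential function then give the result, with a smaller remainder than the
original one. The other limit results of their paper follow from the same
coupling.
\end{abstract}

\noindent\textbf{Key words.} Power laws, threshold selection, Hill estimator,
R\'enyi representation, strong approximation

\smallskip
\noindent\textbf{AMS subject classifications.} 62G32, 62G30, 62E20, 60F15

\section{Introduction}

Incomes, insurance claims and the degrees of large networks are commonly
described by power laws. Such a description is usually meant for the largest
observations only, so a threshold has to be chosen before the exponent can be
estimated. A high threshold leaves little data, while a low one admits
observations to which the model does not apply. Clauset, Shalizi and Newman
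\cite{CSN09} proposed to use the threshold at which the fitted power law is
closest to the data in Kolmogorov--Smirnov distance. This rule and its
competitors are reviewed in \cite{BD26}.

For a single deterministic sequence of sample fractions, the distance was
studied by Koning and Peng \cite{KP08}. An analysis of its minimizer requires
control of all thresholds at once. For Pareto data this is provided by the main
theorem of Drees, Jan\ss en, Resnick and Wang \cite[Theorem 2.1]{DJRW20}, which
underlies their finding that the selected sample fraction stays random in the
limit. Later, Bhattacharya et al.\ \cite{BCHZ20} proved consistency of the
resulting estimator for regularly varying tails, without a Gaussian
approximation, and Wang \cite{Wang26} obtained limit laws in two random graph
models. We know of no proof of the approximation theorem other than the
original one, and the purpose of this note is to give a simpler proof. We first
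recall the procedure.

\subsection{The minimum distance selection procedure}

Let $X_{(1)}\ge\dots\ge X_{(n)}$ be the decreasing order statistics of positive
observations $X_1,\dots,X_n$. With $X_{(k)}$ as the threshold, $2\le k\le n$,
the Hill estimator \cite{Hill75} of the tail index is
\[
 \hat\alpha_{n,k}:=\Big(\frac1{k-1}\sum_{j=1}^{k-1}
 \log\frac{X_{(j)}}{X_{(k)}}\Big)^{-1},
\]
and the distance between the empirical and the fitted tail is
\[
 D_k:=\sup_{y\ge1}\Big|\frac1{k-1}\sum_{j=1}^{k-1}
 1_{(y,\infty)}\Big(\frac{X_{(j)}}{X_{(k)}}\Big)-y^{-\hat\alpha_{n,k}}\Big|.
\]
The minimum distance selection procedure (MDSP) takes the smallest minimizer
$k_n^*$ of $D_k$ and reports $\hat\alpha_{n,k_n^*}$.

\subsection{Summary}

The proof in \cite{DJRW20} writes uniform order statistics as ratios of partial
sums and applies the Koml\'os--Major--Tusn\'ady (KMT) theorem to these sums.
The Hill estimator is nonlinear in them, so each of its $k-1$ logarithms is
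expanded and the errors are added up. The resulting discrete Gaussian
expression is then compared with the limit process in three further steps,
each of which uses L\'evy's modulus of continuity: rounding is removed, a sum
is replaced by an integral, and a maximum is replaced by a supremum.

We use the same KMT theorem, and no other deep result, but apply it to the
normalized log-spacings $\alpha i\log(X_{(i)}/X_{(i+1)})$. This has the
following effects.
\begin{itemize}
\item The reciprocal Hill estimator is, up to a factor, the coupled random
walk itself. There are no logarithms to expand and no errors to add up.
\item Each log-exceedance is the integral of $1/u$ against this walk, exactly
and for real limits of integration. An integration by parts leads directly to
the limit process, so the three comparison steps disappear.
\item The steps that disappear are those that produce the extra logarithmic
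factors in \cite{DJRW20}. The error in $D_k$ becomes $O((\log k)/k)$.
\end{itemize}

The ingredients are classical. R\'enyi's representation \cite{Renyi53} of the
spacings is a standard tool for the Hill estimator
\cite{Hill75,Mason82,BCHZ20}, and Brownian approximations of the Hill process
based on it can be found in \cite{KR98,DHR00}. The transformation of Brownian
motion that we meet was studied by Deheuvels \cite{Deh82} and by Jeulin and
Yor \cite{JY90}. Ranks below $\log k$ are already treated separately in
\cite{DJRW20}. Our contribution is the observation that the coupling which is
natural for the Hill estimator also yields the whole Kolmogorov--Smirnov
process.

Section \ref{sec:Pareto} states the main theorem and its consequence for
$k_n^*$. Section \ref{sec:break} treats distributions that are Pareto only
above some level. The proofs are in the appendix, beginning with that of the
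main theorem.

\section{The Pareto case}\label{sec:Pareto}

In this section the $X_i$ are iid and, for some $\alpha,c>0$, their cdf
satisfies
\begin{equation}\label{eq:Pareto}
 1-F(y)=cy^{-\alpha},\qquad y\ge c^{1/\alpha}.
\end{equation}
We begin by rewriting $D_k$ in a way that does not depend on this assumption.
Let $p_{j,k}:=(X_{(j)}/X_{(k)})^{-\hat\alpha_{n,k}}$ be the fitted tail
probabilities. The usual formula for a Kolmogorov--Smirnov statistic reads
\[
 D_k=\frac1{2(k-1)}+\max_{1\le j<k}\Big|p_{j,k}-\frac{j-1/2}{k-1}\Big|.
\]
Let $x\in[2,n]$ be real and $k=\ceil{x}$. As $s$ runs through $(0,1]$, the
index $j=\ceil{sx}$ runs through $1,\dots,k$, and $|j-1/2-s(k-1)|\le3/2$. Since
$p_{k,k}=1$, it follows that
\begin{equation}\label{eq:Dk}
 \Big|D_k-\sup_{0<s\le1}|p_{\ceil{sx},k}-s|\Big|\le\frac2{k-1}\le\frac4x .
\end{equation}

For a Brownian motion $W_n$, define
\[
 B_n(t):=\int_0^t\frac{W_n(y)}y\,dy-W_n(t),\qquad
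 Z_n(s,t):=\frac{W_n(st)-sW_n(t)+B_n(t)\,s\log s}{t}.
\]
After a change of variables in the integral, $Z_n$ is the process of the same
name in \cite{DJRW20}.

\begin{theorem}\label{th:main}
Assume \eqref{eq:Pareto}. There exist an a.s.\ finite random variable $K$ and,
for each $n\ge2$, a version of the sample and a Brownian motion $W_n$ such
that, for all $t\in[2/n,1]$,
\begin{align}
 \Big|n^{1/2}D_{\ceil{nt}}-\sup_{0<s\le1}|Z_n(s,t)|\Big|
 &\le K\,\frac{\log(nt)}{n^{1/2}t},\label{eq:main}\\
 \Big|n^{1/2}\Big(\frac{\hat\alpha_{n,\ceil{nt}}}\alpha-1\Big)
 -\frac{B_n(t)}t\Big|
 &\le K\,\frac{\log(nt)}{n^{1/2}t}.\label{eq:Hill}
\end{align}
\end{theorem}

Theorem 2.1 of \cite{DJRW20} asserts that the left side of \eqref{eq:main} is
\[
 O_P\Big(\frac{\log(nt)\,(\log(nt)+(\log n)^{1/2})}{n^{1/2}t}\Big)
\]
uniformly on the same range of $t$. This follows from \eqref{eq:main}, because
$\log(nt)+(\log n)^{1/2}>1$ on that range.

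The next statement is Corollary 2.2 of \cite{DJRW20}. As there, uniqueness of
the minimizer is a hypothesis.

\begin{corollary}\label{cor:main}
Assume \eqref{eq:Pareto}, and suppose that $t\mapsto\sup_{0<s\le1}|Z_1(s,t)|$
a.s.\ has exactly one minimizer $T$ in $(0,1]$. Then
\[
 \big(k_n^*/n,\ n^{1/2}(\hat\alpha_{n,k_n^*}-\alpha)\big)
 \longrightarrow\big(T,\ \alpha B_1(T)/T\big)\quad\text{in distribution.}
\]
\end{corollary}

\begin{remark}
As in \cite{DJRW20}, the version of the sample depends on $n$. One may instead
keep a given sequence $X_1,X_2,\dots$ and, on an enlarged probability space,
draw for each $n$ a pair $(W_n,K_n)$ from the conditional law of $(W_n,K)$
given the order statistics. Then \eqref{eq:main} and \eqref{eq:Hill} hold with
constants $K_n$ that all have the law of $K$.
\end{remark}

\section{Deviations from the Pareto model}\label{sec:break}

Intermediate estimates from the proof of the main theorem are reused in
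\cite{DJRW20} to study iid positive observations with quantile function
\begin{equation}\label{eq:break}
 F^\leftarrow(1-t)=(t/c)^{-1/\alpha}(1+H(t)),\qquad H=0\text{ on }(0,t_0),
\end{equation}
where $0<t_0<1$. To show that those estimates are not needed here either, we
also derive \cite[Theorem 3.1]{DJRW20} from our coupling.

\begin{theorem}\label{th:break}
In \eqref{eq:break}, let $H$ be continuous on $(0,1)$ and continuously
differentiable on some interval $(t_0,t_0+\rho]$, with $H'(t)\to h_0\ne0$ as
$t\downarrow t_0$. Let $\eps_n\downarrow0$ and $n^{1/2}\eps_n\to\infty$. For
suitable versions of the samples, the following hold.
\begin{enumerate}
\item[(i)] With probability tending to one, \eqref{eq:main} is valid for all
$t\in[2/n,t_0-\eps_n]$.
\item[(ii)] $n^{1/2}\min\{D_k: n(t_0+\eps_n)\le k\le n\}\to\infty$ in
probability.
\item[(iii)] Uniformly for $u$ in any bounded interval,
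\[
 n^{1/2}D_{\ceil{nt_0+n^{1/2}u}}=\sup_{0<s\le1}|\tilde Z_n(s,u)|+o_P(1),
\]
where
$\tilde Z_n(s,u):=Z_n(s,t_0)+\alpha h_0(u+W_n(t_0)-t_0W_n(1))^+\,s(1+\log s)$.
\end{enumerate}
\end{theorem}

\section{Conclusions}

Two Brownian motions appear in the limit theory of the MDSP: $W_n$ describes
the order statistics and $B_n$ describes the Hill estimator. The original proof
couples the data with $W_n$ and recovers $B_n$ through Riemann sums. If the
data are coupled with $B_n$ instead, then $W_n$ arises from an exact linear
identity, which shortens the proof and reduces the error. The argument is
specific to iid observations, and it does not address the uniqueness assumed
in Corollary \ref{cor:main}.

\appendix
\section{Proofs}

Let $\xi_1,\xi_2,\dots$ be iid standard exponential random variables. We use
two published results.
\begin{itemize}
\item \emph{R\'enyi's representation} \cite{Renyi53}. The vector
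$(\sum_{i=j}^n\xi_i/i)_{1\le j\le n}$ has the law of the decreasing order
statistics of $n$ iid standard exponential variables.
\item \emph{The KMT theorem for partial sums} \cite{KMT}. The $\xi_i$ and a
Brownian motion $B$ on $[0,\infty)$ can be defined on one probability space so
that $\xi_1+\dots+\xi_m=m-B(m)+O(\log m)$ a.s.\ as $m\to\infty$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:main}]
By R\'enyi's representation we may take $X_{(j)}=(U_j/c)^{-1/\alpha}$ with
$U_j:=\exp(-\sum_{i=j}^n\xi_i/i)$. Put $x:=nt$, $k:=\ceil{x}$ and, for real
$0<y\le x$,
\[
 A(y):=\sum_{1\le i<y}\xi_i,\qquad
 L(y,x):=\sum_{y\le i<x}\frac{\xi_i}i
 =\alpha\log\frac{X_{(\ceil{y})}}{X_{(k)}}.
\]
Since $\sum_{j<k}L(j,x)=A(x)$, we have
\begin{equation}\label{eq:exact}
 \theta:=\frac{\hat\alpha_{n,k}}\alpha=\frac{k-1}{A(x)},\qquad
 p(s):=p_{\ceil{sx},k}=e^{-\theta L(sx,x)}.
\end{equation}
These expressions do not involve $n$. In this proof, $O(\cdot)$ denotes a bound
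valid for all $x\ge2$, $y\in(0,x]$ and $s\in(0,1]$, with an a.s.\ finite
constant depending only on $(\xi_i)$ and $B$. We write $\delta:=(\log x)/x<1$
and $b:=B(x)/x$.

\medskip\noindent\emph{Step 1: the Brownian motion.}
Define $W(0):=0$ and
\begin{equation}\label{eq:W}
 W(y):=y\int_y^\infty\frac{dB(u)}u
 =y\int_y^\infty\frac{B(u)}{u^2}\,du-B(y),\qquad y>0.
\end{equation}
This centered Gaussian process is continuous on $(0,\infty)$ and has covariance
$yz/(y\vee z)=y\wedge z$, so it is a Brownian motion. By \eqref{eq:W}, $W+B$
has derivative $W(y)/y$, whence $B(x)=\int_0^xW(y)y^{-1}\,dy-W(x)$. With
$W_n(t):=n^{-1/2}W(nt)$ we therefore get $B_n(t)/t=n^{1/2}b$ and
$Z_n(s,t)=n^{1/2}Z(s,x)$, where
\[
 Z(s,x):=s(\Delta+b\log s),\qquad \Delta:=\frac{W(sx)}{sx}-\frac{W(x)}x .
\]
In view of \eqref{eq:Dk}, it suffices to show that
\begin{equation}\label{eq:goal}
 \theta=1+b+O(\delta)\qquad\text{and}\qquad p(s)=s+Z(s,x)+O(\delta).
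\end{equation}
The law of the iterated logarithm gives
$B(y)^2+W(y)^2=O((1+y)\log(2+y))$, and hence
\begin{equation}\label{eq:LIL}
 b=O(\delta^{1/2}),\qquad W(sx)/x=O\big((s\vee\delta)^{1/2}\delta^{1/2}\big).
\end{equation}

\medskip\noindent\emph{Step 2: integration by parts.}
By the Borel--Cantelli lemma, the oscillation of $B$ on $[m,m+1]$ is at most
$\log m$ for all large $m$. So the KMT theorem yields
\begin{equation}\label{eq:KMT}
 A(y)=y-B(y)+O(\log x).
\end{equation}
In particular $A(x)/x=1-b+O(\delta)$. This ratio is bounded away from zero,
because it tends to $1$ and $A(x)\ge\xi_1$. As $b^2=O(\delta)$, the first half
of \eqref{eq:goal} follows. Next, insert \eqref{eq:KMT} into the identity
\[
 L(y,x)=\int_{[y,x)}\frac{dA(u)}u
 =\frac{A(x)}x-\frac{A(y)}y+\int_y^x\frac{A(u)}{u^2}\,du .
\]
The linear term contributes $\log(x/y)$. By \eqref{eq:W}, the term $-B$
contributes $W(x)/x-W(y)/y$. The remainder contributes $O((\log x)/y)$. For
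$y=sx$ this says that
\begin{equation}\label{eq:L}
 -L(sx,x)=\log s+\Delta+O(\delta/s).
\end{equation}

\medskip\noindent\emph{Step 3: exponentiation.}
Let $s\ge\delta$ and $\eta:=(\delta/s)^{1/2}\le1$. By \eqref{eq:LIL} and
$|\log s|\le s^{-1/2}$, each of $\Delta$, $b$ and $b\log s$ is $O(\eta)$, and
$\delta\log s=O(\eta^2)$. Multiplying \eqref{eq:L} by $\theta=1+b+O(\delta)$,
we obtain
\[
 p(s)=s\exp\big(\Delta+b\log s+O(\eta^2)\big)
 =s\big(1+\Delta+b\log s+O(\eta^2)\big)=s+Z(s,x)+O(\delta).
\]
For $s\le\delta$, all terms in the second half of \eqref{eq:goal} are
$O(\delta)$. Indeed, $Z(s,x)=O(\delta)$ by \eqref{eq:LIL} and
$s|\log s|\le s^{1/2}$, and then $0\le p(s)\le p(\delta)=O(\delta)$ by
monotonicity and the case $s=\delta$ just treated. This proves
\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $M(x):=\sup_s|Z(s,x)|$, which is continuous in $x>0$. The process
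$M_n(t):=n^{1/2}M(nt)=\sup_s|Z_n(s,t)|$ has the law of $M$. We first bound $M$
from below. With $g(y):=W(y)/y$, the variable $G(r):=g(r)-2g(r/2)+g(r/4)$ is
centered normal with variance $3/r$. Such a second difference annihilates
affine functions of the logarithm. So, for $x\in[r,2r]$ and $s=r/x$,
\[
 |G(r)|=s^{-1}|Z(s,x)-4Z(s/2,x)+4Z(s/4,x)|\le18M(x).
\]
Hence $P\{\min_{[r,2r]}M\le a\}\le9ar^{1/2}$. Apply the Borel--Cantelli lemma
with $r=2^{-m}$, $a=r^{-1/3}$, and again with $r=2^m$, $a=r^{-2/3}$. Almost
surely, $M(x)\to\infty$ as $x\downarrow0$, and $M(x)\ge x^{-2/3}$ for all large
$x$.

In our coupling, $D_k$ is positive, does not depend on $n$, and equals
$M(k)+O((\log k)/k)$. Thus $\kappa:=\sup_{k\ge2}M(k)/D_k$ is a.s.\ finite, and
\[
 M_n(k_n^*/n)\le\kappa n^{1/2}D_{k_n^*}\le\kappa n^{1/2}D_n=O_P(1).
\]
Since $M(0+)=\infty$, this gives $n/k_n^*=O_P(1)$. Let $T_n$ be the minimizer
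of $M_n$ on $(0,1]$. The law of $(T_n,M_n,B_n)$ does not depend on $n$, and
\eqref{eq:main} now shows that $M_n(k_n^*/n)\le M_n(T_n)+o_P(1)$. By
continuity, uniqueness and $M(0+)=\infty$, the infimum of $M$ over the
complement in $(0,1]$ of any neighborhood of $T$ exceeds $M(T)$. Therefore
$k_n^*/n-T_n\to0$ in probability. Finally, \eqref{eq:Hill} and the continuity
of $B_n$ give
$n^{1/2}(\hat\alpha_{n,k_n^*}-\alpha)=\alpha B_n(T_n)/T_n+o_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:break}]
Keep $U_j$ and $W_n$ as above, and take $X_{(j)}=F^\leftarrow(1-U_j)$. With
$h:=\alpha\log(1+H)$,
\begin{equation}\label{eq:logX}
 \alpha\log(X_{(j)}/X_{(k)})=\log(U_k/U_j)+h(U_j)-h(U_k).
\end{equation}
Since $\log U_{\ceil{nt}}=-L(nt,n)-\xi_n/n$, relation \eqref{eq:L} with $x=n$
gives
\begin{equation}\label{eq:U}
 U_{\ceil{nt}}=t+n^{-1/2}\big(W_n(t)-tW_n(1)\big)+o_P(n^{-1/2})
 \quad\text{uniformly for }t\in[t_0/4,1].
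\end{equation}

(i) By \eqref{eq:U}, $U_{\ceil{n(t_0-\eps_n)}}<t_0$ with probability tending to
one. On this event the distances in question equal those of the Pareto sample.

\smallskip
(ii) Let $(t_1,t_2,t_3):=(t_0/4,t_0/2,t_0+\eps_n)$ and $j_m:=\ceil{nt_m}$. For
every $k\ge j_3$,
\[
 R_n:=\frac{\log(X_{(j_2)}/X_{(j_3)})}{\log(X_{(j_1)}/X_{(j_2)})}
 =\frac{\log(p_{j_3,k}/p_{j_2,k})}{\log(p_{j_2,k}/p_{j_1,k})}.
\]
By \eqref{eq:Dk}, $|p_{j_m,k}-j_m/k|\le D_k+4/k$, and $j_m/k\ge t_0/4$. So if
$D_k\le an^{-1/2}$ for some $k\ge j_3$ and $n$ is large, then
$|R_n-\log_2(t_3/t_2)|\le C n^{-1/2}$, where $C$ depends only on $a$ and $t_0$.
On the other hand, \eqref{eq:logX} and \eqref{eq:U} give
\[
 R_n-\log_2(t_3/t_2)=-\alpha h_0\eps_n/\log2+o_P(\eps_n).
\]
As $h_0\neq0$ and $n^{1/2}\eps_n\to\infty$, the probability that such a $k$
exists tends to zero for each $a$.

\smallskip
(iii) Let $x:=nt_0+n^{1/2}u$, $k:=\ceil{x}$, $v_s:=h(U_{\ceil{sx}})$ and
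$s_n:=1-n^{-1/4}$. All remainders below are uniform in $s$ and in bounded $u$.
By \eqref{eq:U},
\[
 n^{1/2}v_1=\alpha h_0\big(u+W_n(t_0)-t_0W_n(1)\big)^++o_P(1)
 =\tilde Z_n(1,u)+o_P(1).
\]
With probability tending to one, $v_s=0$ for all $s\le s_n$, again by
\eqref{eq:U}, and every $v_s$ lies between $0$ and $v_1$, because $h$ is
monotone near $t_0$.

Let $\theta$ and $p$ be the quantities \eqref{eq:exact} of the Pareto sample,
and let $\tilde\theta$ and $\tilde p$ be their counterparts for the present
sample. Averaging \eqref{eq:logX} over $j<k$ gives
$1/\tilde\theta=1/\theta-v_1+o_P(n^{-1/2})$, so that
$\tilde\theta/\theta=1+v_1+o_P(n^{-1/2})$. Moreover $p(s)=s+o_P(1)$, and
$q^{1+w}=q+wq\log q+O(w^2)$ uniformly for $0<q\le1$ and $|w|\le1/2$. Hence
\[
 \tilde p(s)=p(s)^{\tilde\theta/\theta}e^{\tilde\theta(v_1-v_s)}
 =p(s)+v_1s\log s+s(v_1-v_s)+o_P(n^{-1/2}).
\]
The processes $Z_n$ and $\tilde Z_n$ are continuous, also at $s=0$, and their
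laws do not depend on $n$. So \eqref{eq:goal} yields
\[
 n^{1/2}(\tilde p(s)-s)=\tilde Z_n(s,u)-n^{1/2}sv_s+o_P(1).
\]
The supremum of the modulus of the right side over $s\le s_n$ is
$\sup_{0<s\le1}|\tilde Z_n(s,u)|+o_P(1)$. For $s>s_n$ the right side equals
$n^{1/2}(v_1-v_s)+o_P(1)$, whose modulus is at most
$|\tilde Z_n(1,u)|+o_P(1)$. An application of \eqref{eq:Dk} completes the
proof.
\end{proof}

\end{document}
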